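# A short proof of Xi's theorem on Kloosterman sums and Hecke eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a primitive Hecke–Maass cusp form with trivial nebentypus and let $\eta$ be real. Xi proved that $\lambda_f(n)-\eta\,\mathrm{Kl}(1,n)$ takes each sign for $\gg X/\log X$ squarefree $n\in[X,2X]$ with boundedly many prime factors, at most $100$ when $\eta=\pm1$. We give a short proof that uses no sieve, no Kuznetsov formula and no equidistribution theorem for Kloosterman sums. It replaces $100$ by $6$. A supplementary argument, using the vertical Sato–Tate law, shows that for every $\eta$ each sign occurs for a positive proportion of the products of two primes.

## 1. Introduction

Fix a primitive Hecke–Maass cusp form $f$ of level $N$ with trivial nebentypus. Its normalized Hecke eigenvalues $\lambda(n)$ are real and multiplicative. Put $e(t)=e^{2\pi it}$ and
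$$
\mathrm{Kl}(a,n)=\frac1{\sqrt n}\sum_{\substack{x \bmod n\\ (x,n)=1}}e\Big(\frac{ax+\bar x}{n}\Big),
$$
where $\bar x$ is the inverse of $x$. The letters $p,q$ denote primes, and $\omega(n)$ is the number of prime factors of $n$.

### Previous results

Katz [K1] asked whether the numbers $\mathrm{Kl}(1,p)$ can be the Hecke eigenvalues of a Maass form. Booker [B] excluded forms of small level and eigenvalue by computation. Xi gave a negative answer with almost primes in place of primes.

**Xi's theorem** [X2, Theorems 1.1 and 1.2]. *For every real $\eta$ there are $r=r(\eta)$ and $c=c(f,\eta)>0$ such that, for each $s\in\{1,-1\}$ and all $X>1/c$,*
$$
\#\big\{n\in[X,2X]\text{ squarefree}:\ \omega(n)\le r,\ \ s\big(\lambda(n)-\eta\,\mathrm{Kl}(1,n)\big)>0\big\}\ \ge\ \frac{cX}{\log X}.
$$
*One may take $r(\pm1)=100$, $r(\pm\frac1{2018})=25$ and $r(\pm2018)=41$.*

Xi's proof extends the method of Fouvry and Michel [FM2] for sign changes of $\mathrm{Kl}(1,n)$. It uses:

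- a two-dimensional Selberg sieve with asymptotics;
- a Bombieri–Vinogradov theorem for Kloosterman sums, which rests on the Kuznetsov formula;
- bilinear estimates from $\ell$-adic cohomology;
- a generalized Barban–Davenport–Halberstam theorem;
- the moments of $\lambda(p)$ up to the sixth;
- numerical integration.

I know of no other proof, and no improvement of these values of $r$. The recent account in [LZ, §1.1] quotes Xi's theorem for this problem and gives references to related work. The sign changes of $\mathrm{Kl}(1,n)$ alone have been studied much further; see for example [XL].

### New results

**Theorem 1.** *Fix an integer $k\ge0$ and $s\in\{1,-1\}$. For all large $X$ there are $\gg_{f,k}X/\log X$ squarefree $n\in[X,2X]$ with*
$$
\omega(n)=k+1,\qquad s\lambda(n)>\frac25\Big(\frac75\Big)^k,\qquad |\mathrm{Kl}(1,n)|\le2 .
$$

**Corollary.** *Xi's theorem holds with $r(\eta)=k+1$ for any integer $k\ge0$ such that $(7/5)^k\ge5|\eta|$. In particular one may take*
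$$
r(\pm1)=6,\qquad r(\pm\tfrac1{2018})=1,\qquad r(\pm2018)=29 .
$$

*Proof.* The integers in Theorem 1 satisfy $s\lambda(n)>2|\eta|\ge|\eta\,\mathrm{Kl}(1,n)|$. This gives the required count for large $X$, and hence for all $X>1/c$ after decreasing $c$. For the numerical values, use $(7/5)^5>5$, $(7/5)^0>5/2018$ and $(7/5)^{28}>10.5^4>5\cdot2018$. ∎

For $k=5$ the same integers satisfy both $\lambda(n)\ne\mathrm{Kl}(1,n)$ and $\lambda(n)\ne-\mathrm{Kl}(1,n)$.

The next result is not needed for Xi's theorem. It uses two further standard tools.

**Theorem 2.** *Fix $\varepsilon>0$ and $s\in\{1,-1\}$. For all large $X$ there are $\gg_{f,\varepsilon}X\log\log X/\log X$ integers $n=pq\in[X,2X]$, with $p<q$, such that*
$$
s\lambda(n)>\frac4{25},\qquad |\mathrm{Kl}(1,n)|<\varepsilon .
$$

Choosing $\varepsilon$ with $\varepsilon|\eta|\le4/25$ gives $r(\eta)=2$ for every real $\eta$. The count has the same order as the number of all products of two primes in $[X,2X]$.

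### The idea

Xi compares sieve-weighted averages of $\lambda(n)-\eta\,\mathrm{Kl}(1,n)$ and of its absolute value. That requires cancellation among Kloosterman sums to different moduli. We instead make $\lambda(n)$ the dominant term, so the sign of the Kloosterman sum never matters.

Take $n=mq$, with $m$ fixed and the prime $q$ in a fixed class modulo $m$. Then $\mathrm{Kl}(1,n)$ is a constant times a factor of size at most $2$. We choose $m$ to make $|\lambda(m)|$ large, and we choose the class to make the constant at most $1$ in size. It remains only to choose $q$ so that $\lambda(q)$ has the desired sign and is not small.

The separate devices are classical. Twisted multiplicativity is used to pass from a fixed modulus to varying moduli in [Mi], [FM1] and [X2]. Finding large or signed eigenvalues from low moments goes back to Murty [Mu] and Serre; see Walji [Wa] for Maass forms. What is new is the reduction of Xi's theorem to these facts. The argument does not settle Katz's question for primes, and it gives no sign changes of $\mathrm{Kl}(1,n)$ itself.

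## 2. Quoted results

Theorem 1 uses three standard results. Below, a *representation* means a unitary cuspidal automorphic representation $\sigma$ of $\mathrm{GL}_d(\mathbb A_{\mathbb Q})$, with $1\le d\le3$, whose central character has finite order. We write $a_\sigma(p)$ for the $p$-th coefficient of its $L$-function. This coefficient is real when $\sigma$ is self-dual.

The trivial character $\mathbf 1$ has $a_{\mathbf 1}(p)=1$. The form $f$ generates a self-dual representation $\pi$ of $\mathrm{GL}_2$, unramified at all $p\nmid N$, with $a_\pi(p)=\lambda(p)$.

**(A) Weil's bound** [We]. *If $p\nmid a$, then $|\mathrm{Kl}(a,p)|\le2$.*

**(B) The Rankin–Selberg prime number theorem** [LY], [WY]. *If $\sigma,\tau$ are representations and $\sigma$ is self-dual, then*
$$
\lim_{x\to\infty}\frac1x\sum_{p\le x}a_\sigma(p)\overline{a_\tau(p)}\log p=
\begin{cases}1,&\sigma\cong\tau,\\ 0,&\sigma\not\cong\tau.\end{cases}
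$$
This is unconditional in the degrees considered here.

**(C) The Gelbart–Jacquet lift** [GJ]. *There are pairwise non-isomorphic self-dual representations $\sigma_1,\dots,\sigma_h$, with $2\le h\le4$, unramified at all $p\nmid N$, such that*
$$
\lambda(p)^2=a_{\sigma_1}(p)+\dots+a_{\sigma_h}(p)\qquad(p\nmid N).
$$

The $\sigma_i$ are the cuspidal constituents of $\mathbf 1\boxplus\mathrm{sym}^2\pi$. If $f$ is not dihedral, then $\mathrm{sym}^2\pi$ is cuspidal and $h=2$. If $f$ is dihedral, then $\mathrm{sym}^2\pi$ is either the sum of a quadratic character and a self-dual cuspidal representation of $\mathrm{GL}_2$ (so $h=3$), or the sum of three distinct quadratic characters (so $h=4$).

## 3. Proof of Theorem 1

### Small Kloosterman sums

Put
$$
K(a;c)=\frac1{\sqrt c}\sum_{\substack{x\bmod c\\(x,c)=1}}e\Big(\frac{a(x+\bar x)}c\Big).
$$
This is real, and it equals $\mathrm{Kl}(a^2,c)$ when $(a,c)=1$. For coprime $c,d$, the Chinese remainder theorem gives
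$$
K(a;cd)=K(a\bar d;c)\,K(a\bar c;d).\tag{1}
$$
Taking $a=1$ and applying (A) to the factor of modulus $q$, we get
$$
|\mathrm{Kl}(1,mq)|\le2\,|K(\bar q;m)|\qquad(q\nmid m).\tag{2}
$$

**Lemma 1.** *For every odd squarefree $m$ there is a unit $a$ modulo $m$ with $|K(a;m)|\le1$.*

*Proof.* The case $m=1$ is trivial. In (1), as $a$ runs over the units modulo $cd$, the pair $(a\bar d,a\bar c)$ runs over all pairs of units modulo $c$ and $d$. So it suffices to treat an odd prime $m=p$.

For units $x,y$ modulo $p$, we have $x+\bar x\equiv y+\bar y$ exactly when $(x-y)(xy-1)\equiv0$. There are $2p-4$ such pairs. By orthogonality, $\sum_{a\bmod p}K(a;p)^2=2p-4$. Removing the term $a=0$ gives
$$
\sum_{a=1}^{p-1}K(a;p)^2=2p-4-\frac{(p-1)^2}{p}=p-2-\frac1p<p-1 .
$$
So some term is less than $1$. ∎

### Large Hecke eigenvalues

**Lemma 2.** (a) *There are infinitely many primes $p$ with $|\lambda(p)|>7/5$.*

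(b) *Fix $m\ge1$ coprime to $N$, a unit $b$ modulo $m$, and $s\in\{1,-1\}$. For all large $Y$ there are $\gg_m Y/\log Y$ primes $q\in(Y,\sqrt2\,Y]$ with $q\equiv b\pmod m$ and $s\lambda(q)>2/5$.*

*Proof.* With $m,b$ as in (b), define the mean of a function $u$ on the primes, when it exists, by
$$
\langle u\rangle=\lim_{x\to\infty}\frac{\varphi(m)}x\sum_{\substack{q\le x\\ q\equiv b\ (\mathrm{mod}\ m)}}u(q)\log q .
$$
Let $\sigma,\tau\in\{\mathbf 1,\pi,\sigma_1,\dots,\sigma_h\}$. A non-principal character $\chi$ modulo $m$ is ramified at some prime dividing $m$. At that prime $\tau\otimes\chi$ is ramified and $\sigma$ is not, so $\sigma\not\cong\tau\otimes\chi$.

Now detect the condition $q\equiv b$ by characters, and apply (B) to each pair $\sigma,\tau\otimes\chi$. Only the principal character can contribute. Thus $\langle a_\sigma a_\tau\rangle$ is $1$ if $\sigma\cong\tau$, and $0$ otherwise. Using (C) for the fourth moment, we obtain
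$$
\langle1\rangle=1,\qquad\langle\lambda\rangle=0,\qquad\langle\lambda^2\rangle=1,\qquad\langle\lambda^4\rangle=h\in\{2,3,4\}.\tag{3}
$$

(a) Take $m=1$. If $|\lambda(p)|\le7/5$ for all large $p$, then $\langle\lambda^4\rangle\le\frac{49}{25}\langle\lambda^2\rangle<2$. This contradicts (3).

(b) Consider the polynomial
$$
F(t)=\tfrac{64}{25}(t+2)^2-(t^2-4)^2=(t+2)^2\big(t-\tfrac25\big)\big(\tfrac{18}5-t\big).
$$
The first expression and (3) give
$$
\langle F(s\lambda)\rangle=\tfrac{64}{25}\cdot5-(h+8)=\tfrac{24}5-h\ge\tfrac45 .
$$
Hence, for large $Y$,
$$
\sum_{\substack{Y<q\le\sqrt2\,Y\\ q\equiv b\ (\mathrm{mod}\ m)}}F(s\lambda(q))\log q\ \gg_m\ Y .
$$
The second expression for $F$ shows that $F$ is bounded above on $\mathbb R$ and that $F(t)\le0$ for $t\le2/5$. So only primes with $s\lambda(q)>2/5$ contribute positively, and each contributes at most $O(\log Y)$. There are therefore $\gg_m Y/\log Y$ of them. ∎

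### Conclusion

By Lemma 2(a), choose distinct primes $p_1,\dots,p_k$, not dividing $2N$, with $|\lambda(p_i)|>7/5$. Put $m=p_1\cdots p_k$, with $m=1$ if $k=0$. Then $|\lambda(m)|\ge(7/5)^k$. By Lemma 1, choose a unit $a$ modulo $m$ with $|K(a;m)|\le1$. These choices do not depend on $X$.

Apply Lemma 2(b) with $Y=X/m$, the class $b=\bar a$, and the sign $s\cdot\operatorname{sgn}\lambda(m)$. It gives $\gg_{f,k}X/\log X$ primes $q$, none of which divides $m$.

For each of them, $n=mq$ is squarefree, lies in $[X,2X]$, and has $k+1$ prime factors. Moreover
$$
s\lambda(n)=s\lambda(m)\lambda(q)>\tfrac25|\lambda(m)|\ge\tfrac25\big(\tfrac75\big)^k .
$$
Since $\bar q\equiv a\pmod m$, inequality (2) gives $|\mathrm{Kl}(1,n)|\le2|K(a;m)|\le2$. This proves Theorem 1, and with it Xi's theorem. ∎

## 4. Supplement: products of two primes

Theorem 2 uses two more results.

**(D) The vertical Sato–Tate law** (Katz [K2]; for this variant, Michel [Mi], as recorded in [X1, §3.1]). *As $p\to\infty$, the numbers $\mathrm{Kl}(\bar b^{\,2},p)=K(\bar b;p)$, for $1\le b<p$, become equidistributed in $[-2,2]$ for the measure $\frac1{2\pi}\sqrt{4-t^2}\,dt$.*

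**(E) The large sieve** [IK, Chapter 7]. *Let $\mathcal A$ be a set of integers in $[1,M]$, and let $A(p,b)$ count its elements congruent to $b$ modulo $p$. Then, for $R\ge1$,*
$$
\sum_{p\le R}p\sum_{b\bmod p}\Big(A(p,b)-\frac{|\mathcal A|}p\Big)^2\le(M+R^2)|\mathcal A| .
$$

I claim no novelty for combining these two tools. In particular, the recent preprint [S] on semiprime moduli, whose text was not available to me, may use a similar step.

*Proof of Theorem 2.* Let $G_p$ be the set of units $b$ modulo $p$ with $|K(\bar b;p)|<\varepsilon/2$. By (D) there is $\gamma=\gamma(\varepsilon)>0$ such that $|G_p|\ge\gamma p$ for all large $p$.

Let $P$ be a power of $2$ with $(\log X)^3\le P\le X^{1/3}$. Put $Q=X/P$, so that $P^2\le Q$. Define two sets of primes:
$$
\mathcal P=\{p\in(P,\sqrt2P]:\lambda(p)>\tfrac25\},\qquad
\mathcal A=\{q\in(Q,\sqrt2Q]:s\lambda(q)>\tfrac25\}.
$$
Lemma 2(b) with $m=1$ gives, uniformly in $P$,
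$$
|\mathcal P||\mathcal A|\gg\frac X{\log P\,\log X}.\tag{4}
$$

Let $T_P$ count the pairs $(p,q)\in\mathcal P\times\mathcal A$ with $q\bmod p\in G_p$. Each such pair has $p<q$ and gives an integer $n=pq\in(X,2X]$ with $s\lambda(n)>4/25$. By (2), it also has $|\mathrm{Kl}(1,n)|<\varepsilon$.

By Cauchy's inequality and (E),
$$
\Big|T_P-|\mathcal A|\sum_{p\in\mathcal P}\frac{|G_p|}p\Big|
\le\Big(\sum_{p\in\mathcal P}\frac{|G_p|}p\Big)^{1/2}\Big((\sqrt2Q+2P^2)|\mathcal A|\Big)^{1/2}
\le2\big(Q|\mathcal P||\mathcal A|\big)^{1/2}.
$$
Since $Q\le X/(\log X)^3$, (4) shows that the right side is $o(|\mathcal P||\mathcal A|)$, uniformly in $P$. Thus, for large $X$,
$$
T_P\ge\frac\gamma2|\mathcal P||\mathcal A|\gg_{f,\varepsilon}\frac X{\log P\,\log X}.
$$
Different values of $P$ give different integers $n$, because the smaller prime factor of $n$ determines $P$. Finally, the sum of $1/\log P$ over the permitted powers of $2$ is $\gg\log\log X$. Summing over $P$ proves the theorem. ∎
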